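\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Spurious drawdown outliers in the multifractal random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In their reply to Johansen, Laloux, Potters, Aguilar and Bouchaud [1] objected to calling a
drawdown an outlier because it lies above a stretched exponential fit, as is done in [2]. They
argued that the anomaly would disappear with a fatter tail, such as the one suggested by the
multifractal random walk ({\sc mrw}) of [3]. They also observed that the disputed drawdown came
just after a still larger draw-up. Both arguments were qualitative. We prove here a stronger
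statement. In the {\sc mrw}, where the signs of the returns are independent coin tosses, standard
tests on a growing number of large drawdowns find outliers {\it even when they are given the exact
distribution}. They do so with an explicit limiting probability that does not depend on their
nominal level, and the excess of large drawdowns is matched by an equal excess of large draw-ups.

Better tests have been designed since 2002. Janczura and Weron [4] put confidence intervals around
an arbitrary tail, and confirmed that the verdict on drawdowns depends on the fitted law. Pisarenko
and Sornette [5] introduced the `dragon-king' ({\sc dk}) test against a power law. Tests of this
kind find outliers among intraday drawdowns [6], which would seem to answer the objection of [1].
Their critical values, however, are those of independent observations. For the {\sc mrw}, Muzy,
Bacry and Kozhemyak [7] argued heuristically that the apparent tail exponent depends on how the
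sample length scales with the correlation time. Rigorous results in this `mixed' regime concern
empirical moments [8]. We know of no result on the {\it fluctuations} of the empirical tail in this
regime, and these are what decide a test. In long memory volatility models with heavy tailed noise,
Kulik and Soulier [9] showed that memory does not affect the tail empirical process at random
levels, under a second order condition. We shall find the opposite. The closest mathematical results
are for a single branching Brownian motion: the 1-stable fluctuations of its extreme level sets
[10], and the large deviations of its intermediate level sets [11]. Stable laws with a continuously
varying index are also known for sums of independent random exponentials [12].

We use the discrete time model of [3]. Up to a constant factor, the log-return of day
$j\in\mathbb Z$ is $\epsilon_je^{\lambda X_j}$, where $\lambda>0$ and $X$ is centred Gaussian with
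\be
\Cov(X_i,X_j)=\ln_+\frac{T}{1+|i-j|}.
\ee
The $\epsilon_j$ are i.i.d.\ and independent of $X$. They may have any fixed symmetric law with all
moments finite and no atom at zero. A drawdown is the total loss $D$ over a maximal run of negative
returns, and draw-ups are defined likewise. The sample consists of the runs that start on days
$1,\dots,N$. Put $Y=\lambda^{-1}\ln D$, and let $G(y)$ be the mean number of drawdowns in the sample
with $Y>y$. This function is continuous and strictly decreasing. Given $k$, define the level $u$ by
$G(u)=k$. Let $Q_k$ and $Q_k^{\rm up}$ be the numbers of drawdowns and of draw-ups above this level.
Following [7], we let $T\to\infty$ with
\be
N=T^{1+\chi+o(1)},\qquad k=N^{\nu+o(1)}\to\infty,\qquad \chi>0,\quad 0\le\nu<1 .
\ee
When $\nu=0$, $k$ may diverge as slowly as one likes. Set
\be
\beta=(1+\chi)(1-\nu),\qquad \alpha=\min\Big(2,\frac{1+\chi}{1-\nu}\Big).
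\ee
The events that we count thus have daily frequency $k/N=T^{-\beta+o(1)}$.

The count test of [4], supplied with the true law, reports outliers when $Q_k>k+z\sqrt k$, where $z$
is a Gaussian quantile (we drop a factor that tends to one). The {\sc dk} test [5] compares the $k$
largest of the ranked observations $x_1>x_2>\cdots$ with the next $m-k$ through
\be
F=\frac{H_k/k}{(H_m-H_k)/(m-k)},\qquad H_k=\sum_{i\le k}(x_i-x_{k+1}).
\ee
It reports outliers when $F$ exceeds a quantile of the Fisher law with $(2k,2m-2k)$ degrees of
freedom. In its {\it Pareto} version one takes $x=\ln D$. In its {\it exact} version we take
$x=\ln(k/G(Y))$, so that the marginal law is precisely the exponential that the test assumes. We
suppose that $m\ge2k$, and that $m=N^{\nu'+o(1)}$ with $(1+\chi)(1-\nu')>1/2$.

\medskip
\noindent{\bf Theorem.} {\it Let $Z$ be the centred stable variable with $\E e^{-zZ}=e^{z^\alpha}$
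for $z\ge0$. Points (i)--(iii) hold whenever $1/2<\beta<2$.

(i) There are constants $b$ such that $(Q_k-k)/b$ converges in law to $Z$. They satisfy
$b=b_0k^{o(1)}$, where
\be\label{b0}
b_0=\begin{cases}
k^{1/(1+\chi)}&\text{if }\chi+2\nu<1\quad(\alpha<2),\\
k^{1/2}\,T^{(\sqrt2-\sqrt\beta)^2/2}&\text{if }\chi+2\nu\ge1\quad(\alpha=2).
\end{cases}
\ee
In both cases $k^{1/2+c}\le b\le k^{1-c}$ for some $c>0$ and all large $T$.

(ii) $(Q_k-Q^{\rm up}_k)/b\to0$ in probability.

(iii) At every fixed nominal level, the count test and the exact {\sc dk} test report outliers with a
probability that tends to
\be\label{main}
1-\frac1\alpha=\min\Big(\frac12,\ \frac{\chi+\nu}{1+\chi}\Big).
\ee
So does the Pareto {\sc dk} test if $m\le\ln^2T$. Moreover, for any deterministic prediction $k'$ of
the count, $\Prob(|Q_k-k'|\le z\sqrt{k'})\to0$.

(iv) If instead $\beta>2$, then $\Var Q_k=O(k)$. The threshold $\beta=2$ for anomalous fluctuations
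is therefore sharp.}
\medskip

The proof shows that the fluctuations come from bursts of volatility of a definite duration and
intensity, as do the large level sets of [11]. We locate these bursts by estimates that are accurate
only up to factors $k^{o(1)}$. Two Gaussian integrations by parts then give a differential equation
that identifies the limit law exactly. Below, $c$ and $C$ are positive constants independent of $T$,
and $x\wedge y=\min(x,y)$. All arguments apply along any sequence of values of $T$.

\bigskip

We begin by {\it writing sums over drawdowns as sums over days}. For the moment we only assume
$\beta>1/2$. Put
\[
n=\ln T,\qquad\gamma=\sqrt{2\beta}>1,\qquad K=\gamma+1,\qquad g(x)=\frac1{e^{-Kx}+e^{-x/4}} .
\]
The function $g$ is increasing, $g(x)\le e^{tx}$ for $1/4\le t\le K$, and $g(x+y)\le e^{Ky}g(x)$ for
$y\ge0$. Call $f$ {\it smooth} if it is $C^1$ and $|f|+|f'|\le Cg$. In particular $g$ is smooth.

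Let $R_j$ be the maximal run of returns of equal sign that contains day $j$. Let $\ell_j$ be its
length and $e^{\lambda Y_j}=\sum_{l\in R_j}|\epsilon_l|e^{\lambda X_l}$ its size. For a function $f$
define
\[
f_j=\pi_j\,f(Y_j-u)\,\one\{\epsilon_j<0,\ \ell_j\le n^2\},\qquad
\pi_j=\frac{e^{KX_j}}{\sum_{l\in R_j}e^{KX_l}},
\]
and put
\[
W_j=\ell_j\Big(1+\sum_{l\in R_j}|\epsilon_l|\Big)^{K/\lambda},\qquad U_j=W_j\,g(X_j-u),\qquad
U(A)=\sum_{j\in A}U_j .
\]
The $W_j$ are independent of $X$ and have all moments, since $\ell_j$ has a geometric tail. If $X^*$
is the maximum of $X$ on $R_j$, then $Y_j\le X^*+\lambda^{-1}\ln(1+\sum_{R_j}|\epsilon_l|)$ and
$\pi_j\le e^{-K(X^*-X_j)}$. Hence
\be\label{dom}
\pi_j\,g(Y_j-u)\le U_j/\ell_j .
\ee

The weights $\pi_j$ sum to one on each run, so by stationarity
$G(u)=N\E[\pi_0;\epsilon_0<0,Y_0>u]$. For $\psi\ge0$ the Gaussian density gives
$\E\psi(X_0-u)\le n^{-1/2}e^{-u^2/2n}\int\psi(x)e^{-ux/n}dx$. With (\ref{dom}) this bounds $G$ from
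above. Runs of one day give $G(y)\ge cN\Prob(X_0>y+C)$ for all $y$. Thus $G(y)$ is of exact order
$Nn^{-1/2}e^{-y^2/2n}$, uniformly for $y/n$ near $\gamma$. It follows that $u/n\to\gamma$ and
\be\label{one}
\frac kN\asymp\frac{e^{-u^2/2n}}{\sqrt n},\qquad
\E[(1+|X_0-u|)U_0]+\E[g(X_0-u)^2]\le\frac{Ck}N .
\ee
If $|f|\le Cg$, the sum of $f(Y-u)$ over the drawdowns of the sample differs from $\sum_{j=1}^Nf_j$
by $o(1)$ in $L^1$. Indeed long runs cost $Ck\E[W_0;\ell_0>n^2]$, and the two ends of the sample cost
$Cn^2k/N$. We use the two sums interchangeably.

If $(\xi,X)$ is centred Gaussian and $\Var\xi=v$, integration by parts reads
$\E[(\xi/v)\Psi(X)]=\E[\partial\Psi(X)]$, where $\partial$ is the derivative in the direction
$d_l=\Cov(\xi,X_l)/v$. We apply it at fixed $\epsilon$, and always with $|d_l-d_{l'}|\le|l-l'|/v$.
Since $\partial Y_j$ is an average of $d$ over $R_j$, and $|\partial\pi_j|\le K\pi_j\ell_j/v$,
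(\ref{dom}) gives for smooth $f$
\be\label{der}
\partial f_j=d_j\,(f')_j+O(U_j/v).
\ee
The same holds almost everywhere for the Lipschitz function $f(x)=x_+$. Take this $f$ and $\xi=X_0$,
at any level $y$ with $y/n$ near $\gamma$. By (\ref{one}) we get
$G(y)=(y/n)\int_y^\infty G+O(G(y)/n)$. Integrating this relation,
\be\label{tail}
\ln\frac{G(u)}{G(u+x)}=\frac un\,x+O\Big(\frac{1+x^2}n\Big),\qquad|x|\le cn .
\ee
The mean tail of $D$ is thus locally a power law of exponent $\gamma/\lambda$, in agreement with [7].
By the lower bound on $G$, the left side of (\ref{tail}) is also at most $C(1+x^2)$ for all $x\ge0$.

\bigskip

Next we bound {\it the activity around a large drawdown}. We decompose $X$ into scales, in the spirit
of [13], and look at it from a marked point, as is done for multiplicative chaos in [14]. For
$0\le s\le n$ let
\[
\Sigma_s(j)=\int_0^{e^s-1}\frac{(l-|j|)_+}{(1+l)^2}\,dl .
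\]
Then $\Cov(X_0,X_j)=\Sigma_n(j)+(T-1-|j|)_+/T$. Triangular kernels are positive definite. We may
therefore construct stationary Gaussian sequences $X^{<s}$ with covariance $\Sigma_s$ and independent
increments in $s$, such that $X-X^{<n}$ is independent of all of them. The kernel $\Sigma_s$ is
1-Lipschitz. It vanishes if $1+|j|\ge e^s$, and equals $s-\ln(1+|j|)+O(1)$ otherwise. For integers
$0\le s\le n$, define the shell $A_s=\{j:e^s\le1+|j|<e^{s+1}\}$.

\medskip
\noindent{\bf Lemma 1.} {\it For $0\le r\le1$ put
\[
t=\frac{u/n}{1+r(1-s/n)},\qquad E_r(s)=rs\Big(1-\frac{u^2/2n^2}{1+r(1-s/n)}\Big).
\]
Then for every $\psi\ge0$,
\be\label{key}
N\,\E\big[W_0\,\psi(X_0-u)\,U(A_s)^r\big]\le Ck\,e^{E_r(s)}\int\psi(x)e^{-tx}dx .
\ee
Let $\xi=X_0^{<s_0}$ have variance $v$, and let $|\zeta|\le1$. If $e^{\zeta\xi}$ is inserted in the
expectation, the bound holds with an extra factor $e^{C|\zeta|v}$. For $s\ge s_0$ this factor can be
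replaced by $e^{\zeta tv+\zeta^2v/2}$.}
\medskip

To prove this, note that $t$ stays in a compact subset of $(1/4,K)$. With $V=X_0-X_0^{<s}$ we thus have
$U(A_s)\le e^{t(V-u)}\sum_{j\in A_s}W_je^{t(X_j-V)}$. Let $\mu$ be the measure with density
$W_0\psi(X_0-u)e^{rt(V-u)}$ with respect to $\Prob$. By H\"older's inequality, the expectation in
(\ref{key}) is at most
\be\label{hold}
\mu(1)^{1-r}\Big(\sum_{j\in A_s}\mu\big(W_je^{t(X_j-V)}\big)\Big)^r .
\ee
Write $\psi(x)=e^{tx}\tilde\psi(x)$. Tilting by a linear functional $\Lambda$ of the Gaussian variables
only shifts the mean of $X_0$, so
$\E[\tilde\psi(X_0-u)e^\Lambda]\le n^{-1/2}e^{\Var\Lambda/2}\int\tilde\psi$. For $\mu(1)$ we need
$\Lambda=tX_0+rtV$, whose variance is $t^2[s+(1+r)^2(n-s)]+O(1)$. For $j\in A_s$, the variable $X_j-V$
has variance $s+O(1)$ and bounded covariances with $X_0$ and $V$. Adding $t(X_j-V)$ to $\Lambda$
therefore adds $t^2s+O(1)$ to its variance. Since $|A_s|\le Ce^s$, (\ref{hold}) is at most
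\[
\frac C{\sqrt n}\,\exp\Big(rs-(1+r)tu+\frac{(1+r)t^2}2\,[n+r(n-s)]\Big)\int\tilde\psi .
\]
Substituting the value of $t$ and using (\ref{one}) gives (\ref{key}). For the last claims, add
$\zeta\xi$ to each $\Lambda$. The covariance of $\xi$ with $\Lambda$ is always $O(v)$. It equals $tv$
when $s\ge s_0$, because $\xi$ is then independent of $V$ and of $X_j$ for $j\in A_s$. \hfill$\Box$

\bigskip

We now assume $1/2<\beta<2$ and {\it locate the bursts} responsible for point (i). Put
\[
a=\sqrt{2/\alpha},\qquad\sigma=\frac{\alpha-\sqrt{\alpha\beta}}{\alpha-1}.
\]
Then $0\le\sigma<1$, with $\sigma=0$ exactly when $\nu=0$, and
\be\label{rel}
\gamma/a=\min(1+\chi,\gamma)=1+(\alpha-1)(1-\sigma)>1 .
\ee
If $\alpha<2$, then $\chi<1$ and $\nu<1/2$. If $\alpha=2$, then $\nu>0$, $1<\gamma\le1+\chi$,
$\gamma<2$, and $b_0=T^{(3+\chi)/2-\gamma+o(1)}$, so that
$b_0/k=T^{((\gamma-1)^2-\chi)/2+o(1)}$. In both cases $k^{1/2+c}\le b_0\le k^{1-c}$. Also
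$k^2T/(Nb_0^2)$ is $T^{-\chi(1-2\nu)+o(1)}$ in the first case and $T^{-(\gamma-1)^2+o(1)}$ in the
second. We can therefore fix a small $\delta\in(0,\chi)$ such that, with
\[
s_0=\lfloor\delta\ln k\rfloor,\qquad L=e^{s_0},\qquad B=\lfloor T^{1+\delta}\rfloor,
\]
every sequence $\theta=k^{o(1)}/b_0$ satisfies
\be\label{small}
\theta^2kL\le k^{-c},\qquad\theta^2k^2B/N\le T^{-c}.
\ee
Let $\xi_i=X_i^{<s_0}$, with variance $v=s_0+O(1)$, and let $\rho_j=\Cov(X_0,X_j)/n$. Define
\[
\mathcal N_i=\{j:|j-i|\le L+\ell_j\},\qquad A=[-2B,2B],\qquad
I(A')=\theta N\,\E\big[U_0\,(1\wedge\theta U(A'))\big].
\]

\medskip
\noindent{\bf Lemma 2.} {\it For $\theta=k^{o(1)}/b_0$ one has $I(A)\le k^{o(1)}$. Moreover, for every
$\eta>0$,
\begin{gather}
\theta^2N\,\E[U_0\,U(\mathcal N_0)]\to0,\label{near}\\
I\big(\{j\in A:|\rho_j-(1-\sigma)|>\eta\}\big)\to0,\label{lag}\\
\theta N\,\E\Big[U_0\,(1\wedge\theta U(A))
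\Big\{\big(|\xi_0/v-a|-\eta\big)_++\big(|X_0/n-\gamma|-\eta\big)_+\Big\}\Big]\to0.\label{slope}
\end{gather}}

By (\ref{one}) and the Cauchy--Schwarz inequality, the left side of (\ref{near}) is at most
$C\theta^2k\sum_j\E[W_0W_j;|j|\le L+\ell_j]\le C\theta^2kL$, which tends to zero.

For the other claims we split $A$, using subadditivity of $1\wedge x$. At lags beyond the last shell,
$X_j$ is independent of $(X_0,\xi_0)$. These lags contribute at most $C\theta^2k^2B/N$. Since
$1\wedge x\le x^r$, Lemma 1 gives
\be\label{shell}
I(A_s)\le C\theta^{1+r}k\,e^{E_r(s)}\qquad\text{for every }r\in[0,1].
\ee
For $s<s_0$ take $r=1$. These shells contribute at most $C\theta^2kL$. For the others we distinguish
two cases.

If $\nu>0$, take $r=\alpha-1$. Uniformly in $x=s/n\in[0,1]$,
\[
\frac{E_{\alpha-1}(s)}n=(\sqrt\alpha-\sqrt\beta)^2
-\frac{(\alpha-1)^2(x-\sigma)^2}{\alpha-(\alpha-1)x}+o(1).
\]
By (\ref{b0}), $\theta^\alpha k\,T^{(\sqrt\alpha-\sqrt\beta)^2}=T^{o(1)}$. Given $\eta'>0$, call a
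shell {\it main} if $s\ge s_0$ and $|s/n-\sigma|\le\eta'$. The main shells contribute at most
$T^{o(1)}=k^{o(1)}$, and the remaining ones at most $T^{-c}$.

If $\nu=0$, then $\alpha=\beta=1+\chi$. The choice $r=\chi/2$ gives $E_r(s)\le-cs$. For a large
constant $C_0$, the shells with $s>C_0\ln k$ thus contribute at most $1/k$. Call those with
$s_0\le s\le C_0\ln k$ main. For them take $r=\alpha-1$, so that $E_r(s)\le o(s)$ and
$\theta^\alpha k=k^{o(1)}$. Note that $s/n\to0=\sigma$ on these shells.

In both cases the main shells contribute at most $k^{o(1)}$, and all other lags together at most
$k^{-c}$, with $c$ depending on $\eta'$. This bounds $I(A)$. On the main shells
$\rho_j=1-\sigma+O(\eta')$, which proves (\ref{lag}).

On the main shells we also have $t=a+O(\eta')$, by (\ref{rel}). Choose $\eta'$ so that
$|t-a|\le\eta/2$ there. For fixed $0<\zeta\le\min(1,\eta/2)$ and large $v$,
\[
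\big(|\xi_0/v-a|-\eta\big)_+\le\sum_\pm e^{\pm\zeta(\xi_0-av)-\zeta\eta v}.
\]
By Lemma 1, inserting this weight multiplies (\ref{shell}) by at most $2e^{-\zeta\eta v/4}$ on the
main shells, which is a negative power of $k$. On all other lags it multiplies our bounds by at most
$2e^{C\zeta v}$ (beyond the last shell, use Lemma 1 with $r=0$). For small $\zeta$ the gain $k^{-c}$
absorbs this factor. The second weight in (\ref{slope}) is handled by taking
$\psi(x)=|x|g(x)\one\{|x|>\eta n/2\}$ in Lemma 1, which gains a factor $T^{-c}$ in every bound.
\hfill$\Box$

\bigskip

We can now {\it fix the scale of the fluctuations}. Divide the sample into
$J=\lfloor N/(B+\lceil2T\rceil)\rfloor$ blocks of $B$ days, each followed by a gap of
$\lceil2T\rceil$ days. The last gap absorbs the remainder. Since $f_j$ depends only on the days within
$n^2$ of $j$, the sums of $f_j$ over blocks are i.i.d., and the sums over gaps are independent of each
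other. Write $S_f$ and $U$ for the sums of $f_j$ and of $U_j$ over one block. Put
\[
\kappa(x)=|x|\wedge x^2,\qquad\langle\,\cdot\,\rangle=\theta J\,\E[\,\cdot\,].
\]
Lemma 2 gives $J\E\kappa(U/b_0)\le k^{o(1)}$. Let us prove the reverse inequality.

Take $s=\alpha\ln k/[(\alpha-1)(1+\chi)]$ if $\alpha<2$, and $s=\sigma n$ if $\alpha=2$. Then
$s\asymp\ln k$ and $s/n\to\sigma$. Put $M=e^{s(1-1/\alpha)}$, $y=u-as$ and $V=X_0-X_0^{<s}$. Given
$V\in[y,y+1]$, each $X_j$ with $0\le j<\lfloor e^s\rfloor$ has mean $y+O(1)$ and variance $s+O(1)$.
It exceeds $u$ with probability $e^{-a^2s/2}k^{o(1)}$. The conditional mean of the sum of $U_j$ over
these days is thus at least $Mk^{o(1)}$. The identity
\[
\frac{y^2}{n-s}+a^2s=\frac{u^2}n+\frac{(u/n-a)^2s}{1-s/n},
\]
together with (\ref{one}) and (\ref{rel}), gives
$Ne^{-s}\Prob(y\le V\le y+1)=k^{1+o(1)}M^{-\gamma/a}$. On $[0,\infty)$ the function $\kappa$ is
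superadditive, and lies within a factor two of the convex function $x^2/(1+x)$. Cutting the block into
intervals of length $\lfloor e^s\rfloor$ and applying Jensen's inequality, we obtain
\[
J\E\kappa(U/b_0)\ge k^{1+o(1)}M^{-\gamma/a}\,\kappa(M/b_0).
\]
If $\alpha<2$, then $M=b_0$ and $M^{\gamma/a}=k$. If $\alpha=2$, then $a=1$,
$M=T^{1-\gamma/2}\le b_0k^{o(1)}$ and $kM^{2-\gamma}=b_0^2$. In both cases the right side is
$k^{o(1)}$, as required.

Since $\kappa(wx)/\kappa(x)$ lies between $w$ and $w^2$ for $w>0$, there is a
$\theta=k^{o(1)}/b_0$ such that
\be\label{norm}
J\E\kappa(\theta U)=\langle U(1\wedge\theta U)\rangle=1 .
\ee
We keep this $\theta$ from now on.

If independent variables $\Xi^{(l)}$ satisfy $\sum_l\E\kappa(\theta\Xi^{(l)})\to0$, then
$\theta\sum_l(\Xi^{(l)}-\E\Xi^{(l)})\to0$ in probability. To see this, bound the variance of the parts
where $\theta|\Xi^{(l)}|\le1$ and the first moment of the rest. We accordingly call a block variable
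$\Xi$ {\it negligible} if $J\E\kappa(\theta\Xi)\to0$. The gaps have lengths at most $2B$ and total
length at most $NT^{-c}$. For them the sum in this criterion is at most $CT^{-c}I(A)\to0$, so they can
be discarded.

\bigskip

The {\it first integration by parts} shows that all tail statistics fluctuate together. Let $f$ and
$\varphi$ be smooth. Let $\Gamma$ be $C^1$ with $\Gamma(0)=0$, and with $\Gamma$ and $\Gamma'$ bounded
on the range of $\theta S_f$. Then $|\Gamma(\theta S_f)|\le C(1\wedge\theta U)$. For $\xi=\xi_i$ the
direction $d$ has $d_i=1$, and it vanishes on $R_j$ when $j\notin\mathcal N_i$. By (\ref{der}), with
$\Gamma$ evaluated at $\theta S_f$,
\[
\E\big[(\xi_i/v)\,\varphi_i\,\Gamma\big]=\E[(\varphi')_i\,\Gamma]
+O\big(\E[U_i|\Gamma|]/v\big)+O\big(\theta\,\E[U_iU(\mathcal N_i)]\big).
\]
Sum over the block and multiply by $\theta J$. The two errors vanish by (\ref{norm}) and (\ref{near}).
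Replacing $\xi_i/v$ by $a$ costs $C\eta+o(1)$, by (\ref{norm}) and (\ref{slope}). As $\eta$ is
arbitrary,
\be\label{ibp1}
\big\langle(S_{\varphi'}-aS_\varphi)\,\Gamma(\theta S_f)\big\rangle\to0 .
\ee

Put $\hat f=a\int f(x)e^{-ax}dx$. If $\hat f=0$, then
\[
\varphi(x)=e^{ax}\int_{-\infty}^xf(y)e^{-ay}dy=-e^{ax}\int_x^\infty f(y)e^{-ay}dy
\]
is smooth, because $1/4<a<K$, and it solves $\varphi'-a\varphi=f$. Take $\Gamma=\tanh$ in
(\ref{ibp1}). Since $x\tanh x\ge c\kappa(x)$, the variable $S_f$ is negligible. By linearity, for every
smooth $f$,
\be\label{red}
S_f-(\hat f/\hat g)\,S_g\quad\text{is negligible.}
\ee

This extends to functions $f$ that depend on $T$ and need not be smooth. Suppose there is a number,
again written $\hat f$, with the following property: for each $\eta>0$ there are fixed smooth $f^\pm$
with $f^-\le f\le f^+$ for large $T$ and $|\hat f^\pm-\hat f|\le\eta$. Subtracting a multiple of $g$,
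we may assume $\hat f=0$. Then $|S_f|\le|S_{f^+}|+|S_{f^-}|$. By (\ref{red}) for $f^\pm$,
(\ref{norm}), and $\kappa(x+y)\le4\kappa(x)+4\kappa(y)$, we get
$\limsup J\E\kappa(\theta S_f)\le C\eta$ for small $\eta$. So (\ref{red}) holds for $f$. We need two
cases, the second of which uses (\ref{tail}) and the bound stated after it:
\be\label{cases}
\begin{aligned}
f(x)&=\one\{x>w_T\},\quad w_T\to w,&\qquad\hat f&=e^{-aw};\\
f(x)&=\ln_+\big(G(u)/G(u+x)\big),&\hat f&=\gamma/a .
\end{aligned}
\ee

\bigskip

We must check that $S_g$ is not itself negligible, and for this we {\it average over the noise}. Let
$\Phi_j$ and $\Xi_j$ be bounded in absolute value by $CU_j$, and be determined by $X$, by $R_j$ and by
the values of $\epsilon$ on $R_j$. Let $\Xi$ be the sum of $\Xi_j$ over the block, and let $\Gamma$ be
bounded and Lipschitz. Then
\be\label{avg}
\Big\langle\sum_i\big(\Phi_i-\E[\Phi_i|X]\big)\,\Gamma(\theta\Xi)\Big\rangle\to0 .
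\ee
Indeed, replacing $\Phi_i$ by $\Phi_i\one\{\ell_i\le L\}$ costs at most
$C\theta k\E[W_0;\ell_0>L]\to0$. In the $i$-th term we may also delete from $\Xi$ the days
$j\in\mathcal N_i$, by (\ref{near}). At fixed $X$, the first factor then depends only on the
$\epsilon_l$ with $|l-i|\le L$, and the second only on the other $\epsilon_l$. Their product has mean
zero, which proves (\ref{avg}).

Write $S=S_g$, so that $0\le S\le U$. Runs of one day give
$\E[g_i|X]\ge c\,g(X_i-u)\ge c'\,\E[U_i|X]$. Apply (\ref{avg}) with $\Xi=U$, to $\Phi_i=g_i$ and to
$\Phi_i=U_i$. By (\ref{norm}) we get $\langle S(1\wedge\theta U)\rangle\ge c$ for large $T$.
Separating the cases $S\le\eta U$ and $S>\eta U$ gives, for $0<\eta<1$,
\[
S(1\wedge\theta U)\le\eta\,U(1\wedge\theta U)+\eta^{-1}S(1\wedge\theta S).
\]
Taking $\eta$ small, we conclude that
\be\label{nondeg}
c\le\langle S(1\wedge\theta S)\rangle\le1 .
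\ee

\bigskip

The {\it second integration by parts} identifies the law. For $z>0$ let
\[
P(z)=\langle S(1-e^{-z\theta S})\rangle,\qquad\text{so that}\qquad
zP'(z)=\langle S\cdot z\theta Se^{-z\theta S}\rangle .
\]
Take $\xi=X_i$, for which $d_j=\rho_{i-j}$. Summing over the block and using (\ref{der}) and
(\ref{norm}),
\begin{multline*}
\Big\langle\sum_i\frac{X_i}n\,g_i\,(1-e^{-z\theta S})\Big\rangle
=\langle S_{g'}(1-e^{-z\theta S})\rangle\\
+\Big\langle z\theta e^{-z\theta S}\sum_{i,j}\rho_{i-j}\,g_i\,(g')_j\Big\rangle+O(1/n).
\end{multline*}
The left side is $\gamma P(z)+o(1)$ by (\ref{slope}). The first term on the right is $aP(z)+o(1)$ by
(\ref{ibp1}). In the second term we may replace $\rho_{i-j}$ by $1-\sigma$. The pairs for which the
two differ by at most $\eta$ cost $C\eta$. For fixed $j$, the sum of $z\theta g_ie^{-z\theta S}$ over
the set $A'$ of the remaining $i$ is at most $C(1\wedge\theta U(A'))$, so these pairs cost $o(1)$ by
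(\ref{lag}). After the replacement, (\ref{ibp1}) with $\Gamma(x)=zxe^{-zx}$ shows that this term is
$a(1-\sigma)zP'(z)+o(1)$. By (\ref{rel}) we have obtained
\be\label{ode}
zP'(z)=\frac{\gamma-a}{a(1-\sigma)}\,P(z)+o(1)=(\alpha-1)P(z)+o(1).
\ee

By (\ref{norm}), $P(z)$ and $zP'(z)$ are bounded uniformly in $T$ for bounded $z$. Dominated
convergence therefore gives $P(z)=P(1)z^{\alpha-1}+o(1)$, and then
\[
J\,\E[e^{-z\theta S}-1+z\theta S]=\int_0^zP=(\tau z)^\alpha+o(1),\qquad
\tau=(P(1)/\alpha)^{1/\alpha}.
\]
By (\ref{nondeg}), $\tau$ stays between two positive constants. The left side differs from
$J\ln\E e^{-z\theta(S-\E S)}$ by $O(J(\theta\E S)^2)$, which vanishes by (\ref{small}). Convergence of
moment generating functions on an open interval, to that of a probability law, implies convergence in
law, even if the interval does not contain zero [15]. Passing to subsequences on which $\tau$
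converges, we see that the centred sum of the $J$ copies of $S$, multiplied by $\theta/\tau$, converges
in law to $Z$. By (\ref{red}) and the first case of (\ref{cases}), point (i) holds with
$b=\tau/(\theta\hat g)$.

\bigskip

For point (ii), let $f(x)=\one\{x>0\}$, and define $f_j^{\rm up}$ like $f_j$ but with $\epsilon_j>0$.
In (\ref{avg}) take $\Phi_j=\Xi_j=f_j-f_j^{\rm up}$ and $\Gamma=\tanh$. The symmetry
$\epsilon\mapsto-\epsilon$ gives $\E[\Phi_j|X]=0$. Hence $\langle\Xi\tanh\theta\Xi\rangle\to0$. So
$\Xi$ is negligible and centred, which proves the claim.

\bigskip

For point (iii), recall that $Z$ has a positive continuous density and that
$\Prob(Z>0)=1-1/\alpha$ [16]. Since $\sqrt k=o(b)$, the count test has the limit (\ref{main}). A band
$k'\pm z\sqrt{k'}$ with $k'\le4k$ has width $o(b)$, so it contains $Q_k$ with vanishing probability. A
band with $k'>4k$ eventually lies above $2k$, whereas $Q_k/k\to1$ in probability.

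Consider now the exact {\sc dk} test, and put $\Delta=Q_k-k$. The number of observations
$x_i=\ln(k/G(Y_i))$ above $t$ is $Q_{ke^{-t}}$; here the $Y_i$ are the ranked values of $Y$ in the
sample. By (\ref{tail}), (\ref{red}) and (\ref{cases}), whenever $\omega_T\to\omega\in(0,\infty)$,
\be\label{two}
Q_{\omega_Tk}=\omega_Tk+\omega^{a/\gamma}\Delta+o_P(b),\qquad
\sum_i(x_i)_+=k+\frac\gamma a\,\Delta+o_P(b).
\ee
For fixed $w$, the number of observations above $wb/k$ is thus $k-wb+\Delta+o_P(b)$. This number is
monotone in $w$, and $\Delta/b$ is tight. Using a finite grid of values of $w$, we deduce that
$kx_{k+1}=\Delta+o_P(b)$. For $t$ between $0$ and $x_{k+1}$, the number of observations above $t$ lies
between $k$ and $Q_k$. Consequently
\be\label{hill}
H_k=\sum_i(x_i)_+-kx_{k+1}+O(|\Delta\,x_{k+1}|)=k+\Big(\frac\gamma a-1\Big)\Delta+o_P(b).
\ee
By (\ref{rel}) the coefficient of $\Delta$ is positive. The use of a random threshold therefore does
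{\it not} remove the fluctuation.

By passing to subsequences we may assume that $m/k\to\omega\in[2,\infty]$. If $\omega$ is finite, apply
(\ref{hill}) to both $k$ and $m$, and use (\ref{two}). This gives
\be\label{F}
F-1=\Big(\frac\gamma a-1\Big)\Big(1-\frac{\omega^{a/\gamma}-1}{\omega-1}\Big)\frac\Delta k+o_P(b/k),
\ee
and both brackets are positive.

If $\omega=\infty$, let ${\rm med}(k')$ be a median of $|Q_{k'}-k'|$. By point (i), ${\rm med}(k)$ is of
exact order $b$, and similarly for $m$. Any sequence $k'\in[k,m]$ has subsequences to which (i) and
(\ref{two}) apply, with an exponent $a/\gamma$ bounded away from one. Hence, for large $T$ and
uniformly in $k'\in[k,m]$, we have ${\rm med}(2k')\le2^{1-c}{\rm med}(k')$, and
${\rm med}(wk')\le3\,{\rm med}(k')$ for $1\le w\le2$. Iteration gives ${\rm med}(m)/m=o(b/k)$. By
(\ref{hill}), the denominator of $F$ is then $1+o_P(b/k)$. So (\ref{F}) holds with its second bracket
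replaced by one.

The Fisher quantile is $1+O(k^{-1/2})=1+o(b/k)$. In all cases the probability of rejection therefore
tends to $\Prob(Z>0)$.

If $m\le n^2$, then $\nu=0$ and $\chi<1$, so that $b/k=k^{-\chi/(1+\chi)+o(1)}\ge n^{-1+c}$. With
probability tending to one, the $m+1$ largest drawdowns satisfy $|Y-u|\le C\ln m$. The upper bound
follows from (\ref{tail}) and Markov's inequality, and the lower bound from (\ref{tail}) and point (i)
applied to $2m$. On this range (\ref{tail}) says that $\ln(k/G(Y))$ is an affine function of $\ln D$, up
to an error $O(\ln^2m/n)=o(b/k)$. Since $F$ is invariant under increasing affine maps, its two versions
differ by $o_P(b/k)$. This completes point (iii).

\bigskip

For point (iv), take again $f(x)=\one\{x>0\}$. The count $Q_k$ differs from $\sum_{j=1}^Nf_j$ by at most
two, unless a run is longer than $n^2$, an event whose probability decays faster than any power of $N$.
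The variables $f_i$ and $f_j$ are independent for $|i-j|>2T$. When $\beta>2$ we have $E_1(s)\le-cs$.
Lemma 1 with $r=1$ then gives
\[
\Var\sum_{j=1}^Nf_j\le CN\sum_{|j|\le2T}\E[U_0U_j]\le Ck\sum_{s\ge0}e^{-cs}+Ck^2T/N=O(k).
\]
The theorem is proved. \hfill$\Box$

\bigskip

Let us end with the scope of the result. With a correlation time of about three years, as estimated in
[3], a century of daily data corresponds to $\chi\approx0.53$. For $\nu=0$ the limit (\ref{main}) is
then about $35\%$, whether the test is run at $10\%$ or at $0.1\%$. This figure only illustrates the
formula, since we have no rate of convergence. The theorem does not cover the continuous time {\sc mrw},
the values $\beta\le1/2$ and $\beta=2$, count tests with a fitted curve, or drawdowns that are
coarse-grained or rescaled by past volatility. It also concerns groups of large drawdowns. For the
single largest one, $\Prob(\max Y>y)\le G(y)$ shows that a test based on the true tail is conservative,
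in line with [1]. Nothing here proves that real crashes lack a mechanism of their own. It does show
that these tests cannot establish such a mechanism from a group of large drawdowns, however well the
tail is modelled, because multifractal volatility alone produces the same signal.

\vskip 1cm

[1] L. Laloux, M. Potters, J.P. Aguilar, J.P. Bouchaud, {\it Reply to Johansen's comment}, arXiv
preprint (June 2002).

[2] A. Johansen, D. Sornette, Journal of Risk {\bf 4}(2), 69 (2001).

[3] J.-F. Muzy, J. Delour, E. Bacry, Eur. Phys. J. B {\bf 17}, 537 (2000).

[4] J. Janczura, R. Weron, arXiv:1102.3712.

[5] V.F. Pisarenko, D. Sornette, arXiv:1104.5156.

[6] V. Filimonov, D. Sornette, arXiv:1407.5037; S. Wheatley, D. Sornette, arXiv:1507.08689.

[7] J.-F. Muzy, E. Bacry, A. Kozhemyak, Phys. Rev. E {\bf 73}, 066114 (2006).

[8] E. Bacry, A. Gloter, M. Hoffmann, J.-F. Muzy, arXiv:0805.0194; L. Duvernet, arXiv:0905.3405.

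[9] R. Kulik, P. Soulier, Stoch. Proc. Appl. {\bf 121}, 109 (2011).

[10] L. Mytnik, J.-M. Roquejoffre, L. Ryzhik, Adv. Math. {\bf 396}, 108106 (2022); L. Hartung,
O. Louidor, T. Wu, arXiv:2504.21455.

[11] E. A\"{\i}d\'ekon, Y. Hu, Z. Shi, arXiv:1710.00348; X. Chen, H. Ma, arXiv:2409.16104.

[12] G. Ben Arous, L. Bogachev, S. Molchanov, Probab. Theory Relat. Fields {\bf 132}, 579 (2005).

[13] E. Bacry, J.-F. Muzy, Commun. Math. Phys. {\bf 236}, 449 (2003).

[14] R. Rhodes, V. Vargas, arXiv:1710.02096.

[15] A. Mukherjea, M. Rao, S. Suen, Statist. Probab. Lett. {\bf 76}, 1185 (2006).

[16] V.M. Zolotarev, {\it One-dimensional stable distributions}, Amer. Math. Soc. (1986).

\end{document}
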